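\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mut}{Mut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\area}{Area}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\hy}{\hat y}

\begin{document}

\title[Green sequences and upper cluster algebras in matrix rank two]{Green sequences, local-acyclicity, and upper cluster algebras for exchange matrices of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{upper cluster algebra, maximal green sequence, locally-acyclic, Looijenga pair}
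\subjclass[2020]{Primary 13F60; Secondary 14J26}

\begin{abstract}
A cluster algebra is contained in its upper cluster algebra, and the inclusion can be strict. For mutation-finite quivers, Mills proved that equality over an open set of principal coefficients is equivalent both to local-acyclicity and to the existence of a maximal green sequence. He also found a quiver, with exchange matrix of rank four, for which this equivalence fails even up to mutation.

We prove that the equivalence holds, up to mutation, whenever the exchange matrix has rank less than four. There is no restriction on the number of vertices, the multiplicities of the arrows, or the size of the mutation class. The conditions hold exactly for the acyclic mutation classes and one further family, indexed by the Dynkin diagrams of types $D$ and $E$. In every other case the two algebras differ for every choice of frozen vertices.
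\end{abstract}
\maketitle

\section{Introduction}

A quiver $Q$ without loops or two-cycles determines a cluster algebra $\A$, generated by the cluster variables that mutation produces. The \emph{upper cluster algebra} $\U$ consists of the rational functions that are Laurent polynomials in each cluster. It contains $\A$, and deciding when $\A=\U$ is a basic problem \cite[Problem 1.25]{BFZ}. Muller proved equality when $\A$ is \emph{locally-acyclic}, that is, when its spectrum is covered by acyclic cluster localizations \cite{MullerLA,MullerAU}.

A conjecture from 2014 asserted that $\A=\U$ exactly when some quiver in the mutation class $\mut(Q)$ has a \emph{maximal green sequence}. Mills \cite{Mills} studied this with principal coefficients, over the ring of functions on an open subset $\O$ of the coefficient torus. He proved that for mutation-finite quivers both properties are equivalent to local-acyclicity. He then disproved the conjecture with a four-vertex quiver $Q_{ce}$, and proposed a replacement in which maximal green sequences are weakened to \emph{green-to-red sequences} \cite[Conjecture 2]{Mills}.

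We call the rank of the exchange matrix of $Q$ its \emph{matrix rank}. This is an even number, and for $Q_{ce}$ it is four, since the Pfaffian is $-32$. Here we treat all quivers of smaller matrix rank. They are given by lists of vectors $v_1,\dots,v_n\in\Z^2$, with $\det(v_i,v_j)$ arrows from $j$ to $i$. They include all three-vertex quivers, and they are usually mutation-infinite.

Let $C_{p,q}$ be the quiver with $p+q+2$ vertices and single arrows
\[
s\longrightarrow f_i\longrightarrow t\longrightarrow g_j\longrightarrow s
\qquad(1\le i\le p,\ 1\le j\le q).
\]
Call $Q$ \emph{standard} if, after its isolated vertices are deleted, it is mutation-equivalent to an acyclic quiver or to one of
\[
C_{2,q}\ \ (q\ge2),\qquad C_{3,3},\qquad C_{3,4},\qquad C_{3,5}.
\]
The triples $(2,p,q)$ that occur are the arm lengths of the Dynkin diagrams $D_{q+2}$, $E_6$, $E_7$ and $E_8$.

\begin{theorem}\label{thm:big1}
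Let $Q$ be a quiver of matrix rank at most two.
\begin{enumerate}
\item[(a)] If $Q$ is standard, then some quiver in $\mut(Q)$ has a maximal green sequence, and the cluster algebra with principal coefficients $\A^\bullet_\O(Q)$ is locally-acyclic for some nonempty open set $\O$.
\item[(b)] If $Q$ is not standard, then it has no green-to-red sequence. Moreover $\A_\O(\tilde Q)\ne\U_\O(\tilde Q)$ for every ice quiver $\tilde Q$ with mutable part $Q$ and every nonempty open set $\O$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:big2}
For a quiver $Q$ of matrix rank at most two, the following are equivalent.
\begin{enumerate}
\item Some quiver in $\mut(Q)$ has a maximal green sequence.
\item $Q$ has a green-to-red sequence.
\item $\A^\bullet_\O(Q)$ equals its upper cluster algebra for some nonempty open set $\O$.
\item $\A^\bullet_\O(Q)$ is locally-acyclic for some nonempty open set $\O$.
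\item $Q$ is standard.
\end{enumerate}
One open set serves for both (3) and (4). The bound on the matrix rank is optimal.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:big1} with Theorems~\ref{thm:g2r} and~\ref{thm:LA}. The quiver $Q_{ce}$ has matrix rank four and satisfies (2)--(4) but not (1) \cite{Mills}.
\end{proof}

In particular, Mills' conjecture holds in matrix rank at most two. We do not decide that conjecture, which concerns (2)--(4) only, in higher matrix rank. Passing to $\mut(Q)$ in (1) is necessary already for three vertices \cite{MullerMGS}.

For three vertices, Lee, Li and Mills showed that $\A=\U$ only in the acyclic case \cite{LLM}. Other mutation-infinite cases of the conjecture include minimal mutation-infinite quivers \cite{LM} and Banff quivers \cite{BM,MullerLA}.

Our main tool is the rational surface that Gross, Hacking and Keel attach to an exchange matrix of rank two \cite{GHK}. Following Speyer \cite{Speyer}, they used it to produce non-Noetherian upper cluster algebras, so finite generation is not available to us. Mandel \cite{Mandel} classified these surfaces and found the types $D$ and $E$ among them. The deformation type of the surface does not determine the answer here: the Markov quiver and $C_{2,2}$ give the same type, and only the second is standard. Maximal green sequences in the class of $C_{2,q}$ are due to Fu and Geng \cite{FG}, and Cecotti and Del Zotto \cite{CDZ} found the corresponding finite BPS chambers in type $E$. We include explicit sequences for completeness.

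Section~\ref{sec:background} collects background. Sections~\ref{sec:a} and~\ref{sec:b} prove the two parts of Theorem~\ref{thm:big1}.

\section{Background}\label{sec:background}

\subsection{Quivers and cluster algebras}
We use the conventions of \cite{Mills}. The entry $b_{ij}$ of the exchange matrix is the signed number of arrows $j\to i$. Frozen variables are inverted. An open set $\O$ is the complement of the zero set of a Laurent polynomial in the frozen variables, and the ground ring $\O_Y$ is obtained by inverting that polynomial. Write $[a]_+=\max(a,0)$.

In any seed, the ratio of the two terms in the exchange relation at $k$ is $\hy_k=y_k\prod_i x_i^{b_{ik}}$, where $y_k$ is a Laurent monomial in the frozen variables. Under mutation at $j$ we have \cite{FZ4}
\begin{equation}\label{eq:y}
\hy_j'=\hy_j^{-1},\qquad \hy_k'=\hy_k\,\hy_j^{[b_{jk}]_+}(1+\hy_j)^{-b_{jk}}\quad(k\ne j).
\end{equation}
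Cluster variables are Laurent polynomials with nonnegative coefficients \cite{LS}.

In a mutation of the framed quiver, the $c$-vector of a vertex records its arrows to the frozen vertices. It is nonzero, and either nonnegative (\emph{green}) or nonpositive (\emph{red}) \cite{DWZ}. Mutating a green vertex $k$ negates $c_k$ and adds $c_k$ to $c_j$ once for each arrow $j\to k$. A green-to-red sequence is a mutation sequence after which all vertices are red. It is a maximal green sequence if only green vertices are mutated. Acyclic quivers have maximal green sequences \cite{BDP}.

\begin{theorem}[\cite{MullerMGS,BDP,NZ}]\label{thm:g2r}
The existence of a green-to-red sequence is preserved by mutation and by passing to full subquivers. The last cluster of such a sequence can be labeled $x_1^*,\dots,x_n^*$ so that $x_k^*$ has $g$-vector $-e_k$. In particular $x_k^{-1}$, times a monomial in the frozen variables, is a term of $x_k^*$.
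\end{theorem}

\begin{theorem}[\cite{MullerLA,MullerAU}]\label{thm:LA}
A locally-acyclic cluster algebra equals its upper cluster algebra. If some cluster variables generate the unit ideal of $\A$, and freezing any one of them gives a locally-acyclic cluster algebra, then $\A$ is locally-acyclic.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.9]{BFZ}}]\label{thm:BFZ}
With principal coefficients, a Laurent polynomial in a cluster lies in $\U$ if and only if, for every $k$ and every $j>0$, its coefficient of $x_k^{-j}$ is divisible by $(1+\hy_k)^j$.
\end{theorem}

\subsection{Vectors in the plane}
Write $v\wedge w=\det(v,w)$. If $B=(b_{ij})$ has rank two, it induces a multiple of the determinant form on $\Z^n/\ker B$. Hence there is a \emph{configuration} $v_1,\dots,v_n\in\Z^2$ with $b_{ij}=v_i\wedge v_j$. Isolated vertices correspond to zero vectors, and we exclude them from configurations. Mutation at $j$ is realized by
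\begin{equation}\label{eq:v}
v_j'=-v_j,\qquad v_i'=v_i+[v_j\wedge v_i]_+\,v_j\quad(i\ne j).
\end{equation}
Write $v_i=a_iu_i$ with $u_i$ primitive and $a_i\ge1$. Mutation preserves the $a_i$. The configuration is \emph{primitive} if they all equal $1$.

A \emph{relation} is a vector $\kappa\in\Q^n$ with $\sum\kappa_iv_i=0$. The grading $\deg x_i=\kappa_i$ makes all cluster variables homogeneous. Mutation at $j$ replaces $\kappa_j$ by
\begin{equation}\label{eq:kappa}
\kappa_j'=-\kappa_j+\sum_i[v_j\wedge v_i]_+\,\kappa_i .
\end{equation}
For an integral relation, \eqref{eq:y} shows that $\prod\hy_i^{\kappa_i}=\prod y_i^{\kappa_i}$ is independent of the seed.

\subsection{Looijenga pairs}\label{sec:pairs}
A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface with an anticanonical cycle $D=\sum D_\rho$ of rational curves, possibly a single nodal curve. A \emph{corner blow-up} is a blow-up of a node of $D$. The pair is \emph{positive} if the matrix $(D_\rho\cdot D_\sigma)$ has a positive eigenvalue. In that case the Perron--Frobenius theorem gives a divisor
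\begin{equation}\label{eq:H}
H=\sum h_\rho D_\rho\quad\text{with }h_\rho>0\text{ and }H\cdot D_\rho>0\text{ for all }\rho.
\end{equation}
It is nef and big, so the lattice $D^\perp$ of classes orthogonal to every $D_\rho$ is negative definite. Corner blow-ups preserve positivity and $D^\perp$.

A primitive configuration defines a Looijenga pair as follows. Take a smooth projective toric surface whose fan contains the rays of the $v_i$. For each $i$, blow up an interior point of the corresponding boundary curve, and call the exceptional class $E_i$. Up to deformation and corner blow-ups, the pair is unchanged by mutation. The map $\alpha\mapsto(\alpha\cdot E_i)_i$ identifies $D^\perp$ with the lattice of integral relations, compatibly with \eqref{eq:kappa}. For these facts see \cite[\S5]{GHK}.

A \emph{root} is an element of $D^\perp$ of square $-2$. If $i\neq j$ and $v_i=\pm v_j$, then $e_i\mp e_j$ is a root. A positive pair has finitely many roots.

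Any two toric models of a Looijenga pair are related by corner blow-ups and elementary transformations. In terms of configurations this says the following.

\begin{theorem}[{Hacking--Keating \cite[Proposition 3.27]{HK}}]\label{thm:HK}
If two primitive configurations define the same pair up to deformation and corner blow-ups, then they are related by mutations and an element of $GL_2(\Z)$.
\end{theorem}

The quiver $C_{p,q}$ is isomorphic to its opposite. It has the primitive configuration consisting of $(0,1)$, $(0,-1)$, $p$ copies of $(1,0)$, and $q$ copies of $(-1,0)$. Starting from $\PP^1\times\PP^1$, we obtain a cycle with self-intersections $(-1,-p,-1,-q)$, which contracts to a cycle $(2-p,2-q)$. For $p,q\ge2$ the pair is therefore positive exactly when $(p-2)(q-2)<4$. For $p=3$, one more contraction gives a nodal curve of square $6-q$.

\section{Proof of Theorem~\ref{thm:big1}(a)}\label{sec:a}

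The acyclic case is known, and adding isolated vertices preserves both conclusions. So we consider the standard quivers $C_{p,q}$.

\subsection{Maximal green sequences}
Let $K_m$ be the quiver with a double arrow $s\rightrightarrows t$ and $m$ further vertices $\ell$, each with arrows $t\to\ell\to s$. For $m\ge2$, mutating two of the further vertices gives $C_{2,m-2}$. For $m\le3$ the quiver $K_m$ is mutation-equivalent to an acyclic quiver, of type $\tilde A_1$, $\tilde A_2$, $\tilde A_3$ or $\tilde D_4$.

\begin{lemma}\label{lem:mgs}
The quivers $K_m$, $C_{3,3}$, $C_{3,4}$ and $C_{3,5}$ have maximal green sequences.
\end{lemma}
\begin{proof}
In $K_m$, mutate $s$ and then $t$. The quiver is again $K_m$. The tail and head of the double arrow have $c$-vectors $-e_s$ and $-e_t$, and $\ell$ has $c$-vector $e_\ell+e_s+e_t$.

Now mutate a green vertex $\ell$, then the head, then the tail. The mutated $c$-vectors are $e_\ell+e_s+e_t$, $e_\ell+e_s$ and $e_\ell$. The result is isomorphic to $K_m$, with the same $c$-vectors in the same positions, except that $e_\ell+e_s+e_t$ has become $-e_\ell$. Doing this $m$ times makes every vertex red.

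In $C_{3,q}$, arrange the $f_i$ in one queue and the $g_j$ in another. A \emph{round} has two steps. First mutate $s$ and $t$ and exchange their names. Then mutate the front vertex of each queue and move it to the back of the other queue. Each step returns the quiver to $C_{3,q}$.

The color of a vertex is determined by the sign of its \emph{height}, the sum of the entries of its $c$-vector. Let $\sigma_r,\tau_r,\phi_r,\psi_r$ be the heights of $s$, $t$, the front $f_i$ and the front $g_j$ when they are mutated in round $r$. As long as these are positive,
\begin{align*}
\sigma_{r+1}&=\phi_r-\tau_r,& \phi_r&=\tau_{r-2}+\tau_{r-1}+\tau_r-\psi_{r-3},\\
\tau_{r+1}&=\psi_r-\sigma_r,& \psi_r&=\sigma_{r-q+1}+\dots+\sigma_r-\phi_{r-q}.
\end{align*}
Here $\sigma_1=\tau_1=1$, and for $r\le0$ we put $\sigma_r=\tau_r=0$ and $\phi_r=\psi_r=-1$. The values are as follows.
\[
\begin{array}{c|c|rrrrrrrrrrrrrrr}
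q=3&\sigma,\tau&1&1&2&3&1&2\\
&\phi,\psi&2&3&5&4&3&1\\ \hline
q=4&\sigma&1&1&2&3&1&2&3&1&2\\
&\tau&1&1&2&3&5&4&3&1&2\\
&\phi&2&3&5&4&7&7&4&3&1\\
&\psi&2&3&5&8&5&5&4&3&1\\ \hline
q=5&\sigma&1&1&2&3&1&2&3&5&4&3&1&2&3&1&2\\
&\tau&1&1&2&3&5&8&5&5&4&7&7&4&3&1&2\\
&\phi&2&3&5&4&7&11&10&9&7&8&9&7&4&3&1\\
&\psi&2&3&5&8&9&7&8&9&11&10&5&5&4&3&1
\end{array}
\]
So the first $R=6,9,15$ rounds, respectively, are green. After round $R$, the vertices $s$ and $t$ have heights $\sigma_{R+1}$ and $\tau_{R+1}$. The $f_i$ have heights $\tau_{r+1}+\dots+\tau_R-\psi_r$ for $R-3<r\le R$. The $g_j$ have heights $\sigma_{r+1}+\dots+\sigma_R-\phi_r$ for $R-q<r\le R$. All of these equal $-1$.
\end{proof}

\subsection{Local-acyclicity}
Let $Q=C_{p,q}$ be standard, with its primitive configuration and principal coefficients. Let $\O$ be the open set on which $1-y^\alpha$ is invertible for each of the finitely many roots $\alpha$.

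\begin{lemma}\label{lem:unit}
Let $\A^\dagger$ be obtained from a seed of $\A^\bullet_\O(Q)$ by freezing a set of vertices, possibly empty, so that $m\ge3$ vertices remain mutable. Then the cluster variables of $\A^\dagger$ generate its unit ideal.
\end{lemma}
\begin{proof}
Suppose they lie in a maximal ideal. Choose a valuation $\val$ of the ambient field that is nonnegative on $\A^\dagger$ and positive on this ideal, with values in a divisible ordered group $\Gamma$. It vanishes on the frozen variables and on each $1-y^\alpha$. We will show that $\val$ nearly satisfies the tropical exchange relations, and that a green-to-red sequence forbids this.

Call a mutable vertex $k$ of a seed \emph{critical} if $\val(1+\hy_k)>0$. Two vertices with $v_j=\pm v_k$ cannot both be critical, because $\hy_j\hy_k^{\mp1}=y^\alpha$ for a root $\alpha$. We also record the following fact.
\begin{equation}\label{eq:stable}
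\text{If }\textstyle\sum_i\val(x_i)v_i=rv_k\text{ with }r>0,\text{ then mutation at }j\ne k\text{ gives }\val(\hy_k'-\hy_k)\ge r.
\end{equation}
Indeed $\val\hy_k=0$ and $\val\hy_j=rb_{kj}$. By \eqref{eq:y}, the ratio $\hy_k'/\hy_k$ is a power of $1+\hy_j$ if $b_{kj}>0$, a power of $1+\hy_j^{-1}$ if $b_{kj}<0$, and $1$ otherwise.

Any choice of values $\nu(x_i)\in\Gamma$ on one cluster, with value zero on the frozen variables, extends to all cluster variables by minimizing over their Laurent monomials. By positivity, each exchange relation $x_jx_j'=M_++M_-$ gives
\[
\nu(x_j)+\nu(x_j')=\min(\nu(M_+),\nu(M_-)).
\]
In each seed put $w=\sum\nu(x_i)v_i\in\Gamma^2$. Then $\nu(\hy_j)=w\wedge v_j$, and mutation at $j$ sends $w$ to $w+[v_j\wedge w]_+v_j$, just as it does the other $v_i$. We claim that $\nu$ can be chosen so that every seed has one of two types.
\begin{enumerate}
\item[(I)] We have $\val=\nu$ on the cluster, and $w$ is not a positive multiple of $v_k$ for any critical $k$.
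\item[(II)] We have $\val=\nu$ on the cluster except at one mutable vertex $k$, where $e=\val(x_k)-\nu(x_k)>0$. Moreover $w=cv_k$ with $c\ge0$, and $\val(1+\hy_k)\ge e$, with equality if $c>0$.
\end{enumerate}
In the initial seed, suppose $\sum\val(x_i)v_i=rv_k$ with $r>0$ and $k$ critical. Then we take $e=\min(r,\val(1+\hy_k))$ and obtain type (II). If there is no such $k$, we take $\nu=\val$ and obtain type (I). Now mutate at $j$.

\emph{Type \textup{(I)}, $j$ not critical.} There is no cancellation in $M_++M_-$, so $\val(x_j')=\nu(x_j')$. The vertex $j$ remains non-critical. By \eqref{eq:stable}, so does every $k\ne j$ with $w$ a positive multiple of $v_k$. The new seed has type (I).

\emph{Type \textup{(I)}, $j$ critical.} Then $w\wedge v_j=0$, so $w=cv_j'$ with $c\ge0$. Also $\val(x_j')-\nu(x_j')=\val(1+\hy_j)$. The new seed has type (II).

\emph{Type \textup{(II)}, $j\ne k$.} If $b_{kj}=0$, then $j$ is not critical, since $k$ is, and $x_k$ does not occur in $M_\pm$. If $b_{kj}\ne0$, then $\val\hy_j=(c+e)b_{kj}$ and $\nu(\hy_j)=cb_{kj}$. So the monomial not containing $x_k$ has strictly smaller $\val$ and weakly smaller $\nu$ than the other. In both cases $\val(x_j')=\nu(x_j')$. By \eqref{eq:stable} with $r=c+e$, the new seed has type (II).

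\emph{Type \textup{(II)}, $j=k$.} Then $e'=\val(x_k')-\nu(x_k')=\val(1+\hy_k)-e\ge0$. If $e'>0$, then $c=0$ and the new seed has type (II). If $e'=0$, it has type (I), because $w=-cv_k'$ and no other vertex parallel to $k$ is critical.

This proves the claim. Since $\val$ is positive on cluster variables, each cluster has at most one variable with $\nu\le0$. By Lemma~\ref{lem:mgs} and Theorem~\ref{thm:g2r}, the mutable quiver of $\A^\dagger$ has a green-to-red sequence. Its first and last clusters satisfy $\nu(x_k)+\nu(x_k^*)\le0$ for each of the $m$ mutable vertices. Hence $m\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big1}(a)]
The first assertion is Lemma~\ref{lem:mgs}. A freezing with at most two mutable vertices is acyclic. By Lemma~\ref{lem:unit}, Theorem~\ref{thm:LA} and induction on the number of mutable vertices, every freezing of a seed of $\A^\bullet_\O(Q)$ is locally-acyclic. This includes $\A^\bullet_\O(Q)$ itself.
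\end{proof}

\section{Proof of Theorem~\ref{thm:big1}(b)}\label{sec:b}

Until Section~\ref{sec:coeff}, the quiver $Q$ has matrix rank two and no isolated vertices, and we fix a configuration for it. We specialize the principal coefficients to algebraically independent complex numbers, and write $\A$ and $\U$ for the resulting $\CC$-algebras. This base change is flat, so Theorem~\ref{thm:BFZ} still applies. In every seed the $y_k$ are multiplicatively independent, so the binomials $1+\hy_k$ are pairwise coprime.

For $w\in\Z^2$ put $\chi^w=\prod x_i^{v_i\wedge w}$, so that $\hy_k=y_k\chi^{v_k}$. Both algebras are graded by the quotient of $\Z^n$ by the exponent vectors of the $\chi^w$. We say that $Q$ has a \emph{gap} if $\A_\mu$ is finite-dimensional and $\dim\A_\mu<\dim\U_\mu$ for some degree $\mu$.

\subsection{Newton polygons and the surface}
A nonzero homogeneous element of $\U$ has the form $f=x^\mu\varphi$ with $\varphi=\sum c_w\chi^w$. Let $\Pi$ be the convex hull of the $w$ with $c_w\ne0$. The exponent of $x_k$ is the affine function $m_k(w)=\mu_k+v_k\wedge w$. Define
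\[
d_k=-\min_\Pi m_k,\qquad I(f)=2\area(\Pi)-\sum_k d_k^2 .
\]
By Theorem~\ref{thm:BFZ}, for each primitive vector $u$,
\begin{equation}\label{eq:edge}
\text{the face of $\Pi$ minimizing $u\wedge w$ has lattice length at least }\sum_{u_k=u}a_k[d_k]_+ .
\end{equation}
The next lemma is a form of polygon mutation \cite{ACGK}.

\begin{lemma}\label{lem:polygon}
Mutation at $k$ replaces $d_k$ by $\max_\Pi m_k$ and preserves the other $d_i$ and $I(f)$. In particular $I(z)=-1$ for every cluster variable $z$. If $\mu=0$, mutation also preserves the property that the origin is a boundary point of $\Pi$.
\end{lemma}
\begin{proof}
Rewriting $f$ in the new cluster multiplies the part of $\varphi$ on the line $m_k=j$ by $(1+\hy_k)^j$, up to a scalar. So one end of each such slice of $\Pi$ is fixed, and the other moves by $jv_k$. The slice $m_k=0$ and the range $[-d_k,d_k']$ of $m_k$ are unchanged, which gives the last assertion.

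The new exponent is $m_k'=-m_k$, and twice the area increases by $2\int_{-d_k}^{d_k'}j\,dj=d_k'^2-d_k^2$. For $i\ne k$ the $x_i$-adic order is the same in both clusters, because $x_i$ does not divide the exchange binomial. Finally, $I(x_k)=-1$.
\end{proof}

Let $\bar Y$ be a smooth projective toric surface whose fan contains the rays of the $u_k$. The ray of $u$ gives a boundary curve along which $\chi^w$ has order $u\wedge w$. On the curve for $u_k$, the function $1+\hy_k$ has $a_k$ simple zeros. At each of them, blow up the ideal generated by $(1+\hy_k)^{a_k}$ and a local equation of the curve. Do this for all $k$, and call the result $\pi\colon Y\to\bar Y$.

Let $D=\sum D_\rho$ be the strict transform of the boundary, and let $E_k$ be the reduced sum of the $a_k$ exceptional curves for $k$. Each of these curves meets $D$ once, has square $-1/a_k$, and carries an $A_{a_k-1}$ point of $Y$ away from $D$. Thus
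\[
K_Y\sim-D,\qquad E_k^2=-1,\qquad E_k\cdot D=a_k .
\]

\begin{definition}
The \textbf{splitting} of the configuration is the primitive configuration in which each $v_k$ is replaced by a \textbf{block} of $a_k^2$ copies of $u_k$.
\end{definition}

The minimal resolution of $(Y,D)$ is a deformation of the Looijenga pair of the splitting. We call the configuration positive if this pair is positive.

The condition of Theorem~\ref{thm:BFZ} at $k$ says that $\varphi$ has order at least $-\mu_k$ along each component of $E_k$. Hence
\begin{equation}\label{eq:sections}
\U_\mu\cong H^0\Bigl(Y\setminus D,\ \sum\mu_kE_k\Bigr).
\end{equation}
So each nonzero $f=x^\mu\varphi\in\U$ defines an effective divisor with no component in $D$,
\begin{equation}\label{eq:C}
C(f)=\operatorname{div}\varphi+\sum_k\mu_kE_k-\sum_\rho\ord_{D_\rho}(\varphi)\,D_\rho .
\end{equation}

\begin{lemma}\label{lem:curve}
We have $I(f)\le C(f)^2\le I(f)+(C(f)\cdot D)^2$. The first inequality is an equality if the fan refines the normal fan of $\Pi$. If $f$ is not constant, then $C(f)\cdot D>0$.
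\end{lemma}
\begin{proof}
Let $\tilde\Pi\supseteq\Pi$ be cut out by the supporting half-planes of $\Pi$ given by the rays of the fan, and let $L$ be the corresponding nef toric divisor. Then $C(f)\sim\pi^*L-\sum d_kE_k$, so
\[
C(f)^2=2\area(\tilde\Pi)-\sum d_k^2 .
\]
The number $C(f)\cdot D_\rho$ is the lattice length of the side of $\tilde\Pi$ for $\rho$, minus the sum of the $a_kd_k$ on that ray. By \eqref{eq:edge}, the part of this side outside $\Pi$ has length at most $C(f)\cdot D_\rho$. So $\tilde\Pi\setminus\Pi$ is covered by corner triangles of area at most $\frac12(C(f)\cdot D_\rho)(C(f)\cdot D_\sigma)$, one for each pair of adjacent rays. This proves the first two assertions.

Suppose $C(f)\cdot D=0$. Then $\Pi=\tilde\Pi$, all $d_k\ge0$, and the restriction of $\varphi$ to the side for $u$ is a single term times $\prod_{u_k=u}(1+\hy_k)^{d_k}$. Comparing the coefficients at consecutive vertices around $\Pi$ gives $\prod y_k^{d_k}=1$. Hence all $d_k$ vanish, $\Pi$ is a point, and $f$ is constant.
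\end{proof}

\subsection{Configurations that are not positive}

\begin{theorem}\label{thm:nonpositive}
If the configuration is not positive, then $Q$ has a gap and has no green-to-red sequence.
\end{theorem}
\begin{proof}
The matrix $(D_\rho\cdot D_\sigma)$ is negative semidefinite. Since $D$ is connected, there is an integral divisor $Z=\sum z_\rho D_\rho$, with all $z_\rho>0$, of one of the following kinds.
\begin{itemize}
\item If the matrix is singular, then $Z$ spans its kernel.
\item If the matrix is definite, then $Z\cdot D_{\rho_0}<0$ for one chosen $\rho_0$, and $Z\cdot D_\rho=0$ for all other $\rho$. Here we use that all entries of the inverse matrix are negative.
\end{itemize}
For homogeneous $f\ne0$ put $\nu(f)=Z\cdot C(f)\in\Z_{\ge0}$. By \eqref{eq:C}, this is the monomial valuation with weights $\nu(x_k)=Z\cdot E_k>0$. So $x_k^{-1}$ is not a term of any cluster variable, and Theorem~\ref{thm:g2r} excludes a green-to-red sequence.

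By Lemma~\ref{lem:curve}, $\nu$ is positive on cluster variables. Let $\lambda$ be its least value on them, attained at $z_0$, and put $C_0=C(z_0)$. A product $z$ of cluster variables with $\nu(z)\le\lambda$ is either $1$ or a single variable. By Lemmas~\ref{lem:polygon} and~\ref{lem:curve}, every such $z$ satisfies
\begin{equation}\label{eq:bounded}
0\le C(z)\cdot D_\rho\le\lambda\ \text{ for all }\rho,\qquad -1\le C(z)^2\le\lambda^2 .
\end{equation}
We show that $\U$ has more elements of value $\lambda$ than these products can account for.

\emph{Singular case.} Let $\mu$ be the degree of $z_0$. Here $\nu$ depends only on the degree, so $\A_\mu$ is spanned by cluster variables $z$ satisfying \eqref{eq:bounded}. For each of them, \eqref{eq:C} gives $C(z)=C_0+\operatorname{div}(z/z_0)+\Delta$ with $\Delta$ supported on $D$. The first bound in \eqref{eq:bounded} confines $\Delta$ to finitely many classes modulo $\Z Z$. Adding $Z$ to $\Delta$ increases $(C_0+\Delta)^2$ by $2\lambda$, so the second bound leaves finitely many $\Delta$. Thus $\A_\mu$ is finite-dimensional.

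On the other hand, $Z$ is nef and $Z^2=Z\cdot K_Y=0$. Riemann--Roch gives $\chi(C_0+jZ)=\chi(C_0)+j\lambda$. Also $h^2(C_0+jZ)=0$, because $Z\cdot(K_Y-C_0-jZ)<0$. By \eqref{eq:sections}, $\U_\mu$ is infinite-dimensional.

\emph{Definite case.} For fixed $\mu$, the inequalities $C(f)\cdot D_\rho\ge0$ bound every $\ord_{D_\rho}(\varphi)$ from below. So each $\U_\mu$ is finite-dimensional, and it is enough to show $\A\ne\U$.

Take an ample divisor in the span of the $D_\rho$ and $E_k$, and add the positive rational combination of the $D_\rho$ that makes it orthogonal to every $D_\rho$. Let $L$ be a Cartier multiple of the result. Then $L^2>0$, and $L$ is positive on every curve not contained in $D$. For large $j$, the divisor $N_j=C_0+jL$ is therefore nef and big. Kawamata--Viehweg vanishing gives
\[
H^1(N_j-D)=H^1(K_Y+N_j)=0 .
\]

The line bundle $N_j|_D$ has nonnegative degree on each component and positive total degree. It is therefore the bundle of an effective divisor supported on smooth points of $D$, since moving one smooth point sweeps out $\operatorname{Pic}^0(D)=\CC^*$. Lifting its section to $Y$, we obtain a homogeneous $f_j\in\U$ with $C(f_j)\sim N_j$. In particular $\nu(f_j)=\lambda$.

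If $f_j\in\A$, then some product $z$ of cluster variables has the same degree as $f_j$ and has $\nu(z)\le\lambda$. Then $C(z)\sim C_0+jL+\Delta$ with $\Delta$ supported on $D$. Since the matrix is definite, the first bound in \eqref{eq:bounded} bounds $\Delta$ independently of $j$. Thus $C(z)^2=j^2L^2+O(j)$, which contradicts the second bound for large $j$.
\end{proof}

\subsection{Positive configurations}
A \emph{nonnegative grading} is a nonzero relation whose coordinates are nonnegative in every seed. This notion depends only on the mutation class of the quiver. We construct such gradings from roots of the splitting. The effectivity argument in the next proof is standard; see \cite{GHKmoduli}.

\begin{lemma}\label{lem:sign}
Let $\alpha$ be a root of a positive primitive configuration. Then either $\alpha=e_i-e_j$ with $v_i=v_j$, or the nonzero coordinates of $\alpha$ all have the same sign.
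\end{lemma}
\begin{proof}
Suppose the first alternative fails. Form the pair by blowing up points with coordinates $p_i\in\CC^*$. The restriction of $\alpha$ to $D$ lies in $\operatorname{Pic}^0(D)=\CC^*$, and up to inversion it is a constant times $\prod p_i^{\alpha_i}$. As a root is primitive, the locus where this restriction is trivial is an irreducible hypersurface. It is not a diagonal $p_i=p_j$ with $v_i=v_j$. So we may choose distinct points for which $\alpha|_D$ is trivial.

Riemann--Roch gives $\chi(\alpha)=0$. Intersecting with the divisor $H$ of \eqref{eq:H} gives $h^2(\alpha)=h^0(-D-\alpha)=0$. Consider the exact sequence
\[
H^1(\alpha)\longrightarrow H^1(\mathcal O_D)=\CC\longrightarrow H^2(\alpha-D)=H^0(-\alpha)^* .
\]
If $-\alpha$ is not effective, it shows that $h^0(\alpha)=h^1(\alpha)\ge1$. So one of $\pm\alpha$ is the class of an effective divisor. Since $H\cdot\alpha=0$, no component of that divisor meets $D$. The $E_i$ are irreducible and meet $D$, so they all intersect it nonnegatively.
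\end{proof}

\begin{lemma}\label{lem:grading}
Suppose the splitting is positive and has a root $\alpha$ whose coordinates on some block take two different values, each at least twice. Then $Q$ has a nonnegative grading.
\end{lemma}
\begin{proof}
By \eqref{eq:v}, mutating $v_k$ corresponds to mutating every vector in its block. By \eqref{eq:kappa}, this replaces the coordinates $\alpha_i$ on that block by $c-\alpha_i$ for a common constant $c$, and fixes the others. The hypothesis therefore holds in every seed, and $\alpha$ is never of the form $e_i-e_j$.

By Lemma~\ref{lem:sign}, $\alpha$ has a well-defined sign in every seed. A nonzero relation of constant sign cannot be supported on one block, so mutation preserves the sign. We may assume it is positive. Let $\kappa_k$ be $1/a_k$ times the sum of the coordinates of $\alpha$ on block $k$. Then $\kappa$ is a relation among the $v_k$ that transforms by \eqref{eq:kappa}, and it is nonnegative in every seed.
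\end{proof}

The next lemma minimizes a polygon over a mutation class, in the spirit of \cite{KNP}.

\begin{lemma}\label{lem:descent}
Suppose there is a nonconstant $f\in\U_0$ with $I(f)=0$ whose polygon has the origin as a boundary point. Then $\mut(Q)$ contains an acyclic quiver, or a quiver consisting of a double arrow $s\rightrightarrows t$ together with, for every other vertex $k$, some number $r_k\ge1$ of arrows $t\to k$ and the same number of arrows $k\to s$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:polygon} the hypotheses hold in every seed. In particular all $d_k\ge0$. Divide $\Pi$ into triangles with apex at the origin. By \eqref{eq:edge}, the triangle over the side for $u$ contributes at least $\sum_{u_k=u}d_k^2$ to $2\area(\Pi)$. Since $I(f)=0$, every edge not containing the origin is the side for some $u=u_k$, and as a vector it equals $\sum_{u_k=u}d_kv_k$.

Choose a seed minimizing $\sum d_k^2$. Then $\max_\Pi m_k\ge d_k$ for every $k$. If all $d_k=0$, then $v_k\wedge w\ge0$ for all $k$ and any nonzero $w\in\Pi$. So the $v_k$ lie in a closed half-plane, and ordering them by angle shows that the quiver is acyclic.

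Otherwise $\Pi$ has positive area. Each edge is cut out by a linear inequality $\ell\ge-\delta$ with $\delta\ge0$, and satisfies $\max_\Pi\ell\ge\delta$. For $\delta>0$ this follows from minimality, and for $\delta=0$ it is trivial.

Let $\eta\ne0$ be a linear function that is nonnegative on $\Pi$. By the property just noted, its maximum is not attained along an edge. So it is attained at a vertex $P$. Let $\ell_1\ge-\delta_1$ and $\ell_2\ge-\delta_2$ define the edges at $P$, scaled so that $\eta=-\ell_1-\ell_2$. At a point of $\Pi$ with $\ell_1\ge\delta_1$ we have $0\le\eta\le\delta_2-\delta_1$. By symmetry $\delta_1=\delta_2$, and equality holds throughout. Hence $\Pi$ contains the two points $\pm W$ with $(\ell_1,\ell_2)=\pm(\delta_1,-\delta_1)$. As $\Pi$ lies in the triangle with vertices $P,W,-W$, it equals that triangle.

Each edge at $P$ corresponds to only one vector. Indeed, suppose $v_j$ and $v_k$ correspond to the same edge. Since $\max_\Pi m_k=d_k$, mutation at $k$ gives another minimizing seed. By \eqref{eq:edge} its polygon has two parallel edges, although we have shown it to be a triangle.

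So the edges at $P$ are $d_sv_s$ and $d_tv_t$ for two vertices $s,t$. Along each, the other function $m_t$ or $m_s$ runs over its full range. Thus $d_t|b_{st}|=2d_s$ and $d_s|b_{st}|=2d_t$, giving $|b_{st}|=2$ and $d_s=d_t$.

Every other $k$ has $d_k=0$. Hence $m_k$ vanishes at $\pm W$, and $d_s|b_{ks}|=m_k(P)=d_t|b_{kt}|$. Finally $m_s,m_t,m_k$ are inward normals of a triangle. So $v_s,v_t,v_k$ satisfy a positive relation, and the three vertices form an oriented cycle.
\end{proof}

\begin{theorem}\label{thm:positive}
If the configuration is positive and $Q$ is not standard, then $Q$ has a nonnegative grading. Consequently it has a gap and has no green-to-red sequence.
\end{theorem}
\begin{proof}
On the minimal resolution of $Y$, contract components of $D$ of square $-1$ for as long as $D$ is reducible and has such a component. If $D$ is still reducible, positivity forces a component of nonnegative square, since a cycle with all squares at most $-2$ is negative semidefinite. If $D$ is irreducible, then $D^2>0$; when $D^2\ge4$, blowing up its node gives a smooth component of nonnegative square. After further corner blow-ups, we are in one of two cases.

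\emph{Case 1: a smooth component of $D$ has square zero.} That component is a fiber of a morphism to $\PP^1$. Making it the fiber over $\infty$ gives a nonconstant $f\in\U_0$. Add a general constant to $f$, so that $0\in\Pi$ and the fiber over $0$ contains no boundary component. Refine the fan so that $f$ is a morphism on $Y$ and the normal fan of $\Pi$ is refined. Then $C(f)$ is a fiber, so $I(f)=C(f)^2=0$ and $C(f)\cdot D=2$. The function $f$ has order zero along any $D_\rho$ that meets this fiber, so the origin is a boundary point of $\Pi$.

Lemma~\ref{lem:descent} now applies. If it gives an acyclic quiver, or if all $r_k=1$, then $Q$ is standard, since the latter quiver is $K_m$. So some $r_k\ge2$. Realize this quiver by
\[
v_s=(-1,-1),\qquad v_t=(-1,1),\qquad v_k=(r_k,0).
\]
The splitting has quiver $K_m$ with $m=\sum r_k^2\ge4$. Choose two vertices $i,j$ in a block of size at least four. Mutating them gives the configuration of $C_{2,m-2}$ up to a lattice automorphism, so the splitting is positive. These mutations send the relation $\alpha=e_s+e_t+e_i+e_j$ to the root $e_s+e_t$. So $\alpha$ is a root, and Lemma~\ref{lem:grading} gives a nonnegative grading.

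\emph{Case 2: $D$ is irreducible and $d=D^2\in\{1,2,3\}$.} The pair deforms to a del Pezzo surface of degree $d$ with a nodal anticanonical curve. That is, it deforms to the blow-up of $\PP^2$ at $9-d$ smooth points of a nodal cubic. So its deformation type is determined by $d$, and $D^\perp$ is the root lattice $E_{9-d}$.

If the configuration were primitive, Theorem~\ref{thm:HK} and the computation following it would show that $Q\in\mut(C_{3,6-d})$. So some $a_k\ge2$. The splitting has $\operatorname{rank}D^\perp+2\le10$ vectors, and $Q$ has at least three vertices. Hence $a_k=2$.

Number the vectors in this block $1,2,3,4$. The roots $e_1-e_2$, $e_2-e_3$, $e_3-e_4$ form a base of a subsystem of type $A_3$. In each of $E_6$, $E_7$ and $E_8$, all such subsystems are conjugate under the Weyl group, so this one extends to a $D_4$. There is therefore a root $\alpha$ orthogonal to the first and third of these roots but not to the second. This means $\alpha_1=\alpha_2\ne\alpha_3=\alpha_4$, and Lemma~\ref{lem:grading} again gives a nonnegative grading.

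Let $\kappa$ be the grading, and choose $k$ with $\kappa_k>0$. No element of $\A$ has negative $\kappa$-degree. So $x_k^{-1}$ is not a term of a cluster variable, and there is no green-to-red sequence. Moreover $\A_{-e_k}=0$. But the divisor $H$ of \eqref{eq:H} is big, so $jH-E_k$ has a nonzero section for large $j$. By \eqref{eq:sections}, $\U_{-e_k}\ne0$.
\end{proof}

\subsection{Arbitrary frozen vertices}\label{sec:coeff}

\begin{proof}[Proof of Theorem~\ref{thm:big1}(b)]
First suppose that $Q$ has no isolated vertices. By Theorems~\ref{thm:nonpositive} and~\ref{thm:positive}, it has no green-to-red sequence and has a gap in some degree $\mu$. Put $r=\dim\A_\mu$.

Let $F$ be the fraction field of the ground ring $\O_Y$ of $\tilde Q$, and let $\bar y\in(F^*)^n$ be the coefficients of its initial seed. Write $\A_F$ and $\U_F$ for its cluster algebra and upper cluster algebra over $F$. The cluster variables are, up to scalars, the specializations at $y=\bar y$ of those with principal coefficients \cite{FZ4}. Specialization cannot increase the dimension of a span, so $\dim(\A_F)_\mu\le r$.

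Choose $r+1$ linearly independent elements of $\U_\mu$ defined over $\Z[y^{\pm1}]$. They remain independent over $F(\epsilon)$ on a general line $y=\bar y+\epsilon\xi$. Their span has a basis that is regular at $\epsilon=0$ and remains independent there. No exchange binomial vanishes at $\epsilon=0$, so the $\epsilon$-adic order of an element is the same in every cluster. Hence the specialized basis is Laurent in every cluster, and $\dim(\U_F)_\mu\ge r+1$. Thus $\A_F\ne\U_F$.

Adding isolated vertices tensors $\A_F$ with a nonzero $F$-algebra, and the new upper cluster algebra contains the corresponding tensor product with $\U_F$. So the inequality persists. So does the absence of a green-to-red sequence, by Theorem~\ref{thm:g2r}.

Finally, take $f\in\U_F\setminus\A_F$ and clear the denominators of its coefficients in one cluster. The ring $\O_Y$ is factorial and the exchange binomials are primitive. By Gauss's lemma, the resulting element has coefficients in $\O_Y$ in every cluster. For an isolated vertex the binomial is a scalar, but we may take $f$ not to involve such vertices. Therefore $\A_\O(\tilde Q)\ne\U_\O(\tilde Q)$.
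\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin, and A.~Kasprzyk. Minkowski polynomials and mutations. \emph{SIGMA} 8 (2012), 094.

\bibitem{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky. Cluster algebras III: Upper bounds and double Bruhat cells. \emph{Duke Math. J.} 126 (2005), 1--52.

\bibitem{BDP} T.~Br\"ustle, G.~Dupont, and M.~P\'erotin. On maximal green sequences. \emph{Int. Math. Res. Not.} (2014), 4547--4586.

\bibitem{BM} E.~Bucher and J.~Machacek. Reddening sequences for Banff quivers and the class $\mathcal P$. arXiv:1807.03359.

\bibitem{CDZ} S.~Cecotti and M.~Del Zotto. The BPS spectrum of the 4d $\mathcal N=2$ SCFT's $H_1$, $H_2$, $D_4$, $E_6$, $E_7$, $E_8$. \emph{J. High Energy Phys.} 06 (2013), 075.

\bibitem{DWZ} H.~Derksen, J.~Weyman, and A.~Zelevinsky. Quivers with potentials and their representations II. \emph{J. Amer. Math. Soc.} 23 (2010), 749--790.

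\bibitem{FZ4} S.~Fomin and A.~Zelevinsky. Cluster algebras IV: Coefficients. \emph{Compos. Math.} 143 (2007), 112--164.

\bibitem{FG} C.~Fu and S.~Geng. On maximal green sequence for quivers arising from weighted projective lines. arXiv:2106.06985.

\bibitem{GHK} M.~Gross, P.~Hacking, and S.~Keel. Birational geometry of cluster algebras. \emph{Algebr. Geom.} 2 (2015), 137--175.

\bibitem{GHKmoduli} M.~Gross, P.~Hacking, and S.~Keel. Moduli of surfaces with an anti-canonical cycle. \emph{Compos. Math.} 151 (2015), 265--291.

\bibitem{HK} P.~Hacking and A.~Keating. Homological mirror symmetry for log Calabi--Yau surfaces. With an appendix by W.~Lutz. \emph{Geom. Topol.} 26 (2022), 3747--3833.

\bibitem{KNP} A.~Kasprzyk, B.~Nill, and T.~Prince. Minimality and mutation-equivalence of polygons. \emph{Forum Math. Sigma} 5 (2017), e18.

\bibitem{LM} J.~W. Lawson and M.~R. Mills. Properties of minimal mutation-infinite quivers. \emph{J. Combin. Theory Ser. A} 155 (2018), 122--156.

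\bibitem{LLM} K.~Lee, L.~Li, and M.~R. Mills. A combinatorial formula for certain elements of upper cluster algebras. \emph{SIGMA} 11 (2015), 049.

\bibitem{LS} K.~Lee and R.~Schiffler. Positivity for cluster algebras. \emph{Ann. of Math.} 182 (2015), 73--125.

\bibitem{Mandel} T.~Mandel. Classification of rank 2 cluster varieties. \emph{SIGMA} 15 (2019), 042.

\bibitem{Mills} M.~R. Mills. On the relationship between green-to-red sequences, local-acyclicity, and upper cluster algebras. arXiv:1804.00479.

\bibitem{MullerLA} G.~Muller. Locally acyclic cluster algebras. \emph{Adv. Math.} 233 (2013), 207--247.

\bibitem{MullerAU} G.~Muller. $\A=\U$ for locally acyclic cluster algebras. \emph{SIGMA} 10 (2014), 094.

\bibitem{MullerMGS} G.~Muller. The existence of a maximal green sequence is not invariant under quiver mutation. \emph{Electron. J. Combin.} 23(2) (2016).

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky. On tropical dualities in cluster algebras. \emph{Contemp. Math.} 565 (2012), 217--226.

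\bibitem{Speyer} D.~E Speyer. An infinitely generated upper cluster algebra. arXiv:1305.6867.

\end{thebibliography}
\end{document}
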